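\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\newcommand{\su}[1]{[\![#1]\!]}
\newcommand{\me}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\mi}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\monus}{\mathbin{\dot-}}
\newcommand{\drop}{{\downarrow}}
\newcommand{\shift}{{\Downarrow}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{The Suspension Calculus Preserves Strong Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every strongly normalizing lambda term remains strongly normalizing in the suspension calculus, with no restriction on the merging of environments. This settles an open problem for both the original calculus of Nadathur and Wilson and the simplified calculus of Gacek and Nadathur. We also prove that all expressions typeable with intersection types are strongly normalizing. The proof uses a garbage-passing interpretation.
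\end{abstract}

\maketitle

\section*{Introduction}

The suspension calculus of Nadathur and Wilson \cite{NW98} is a lambda calculus with explicit substitutions. It has been used to implement $\lambda$Prolog, Bedwyr, and the FLINT intermediate language. Its substitutions are environments acting on several variables at once, and any two consecutive environments can be merged. Gacek and Nadathur gave a simplified version and proved it confluent, even in the presence of graftable meta variables \cite{GN07}.

One basic question has been left unanswered. If a lambda term is strongly $\beta$-normalizing, is it still so under the rules of the calculus? The answer is negative for two close relatives, the $\lambda\sigma$-calculus \cite{Mel95} and the $\lambda s_e$-calculus \cite{Gui00}. For the suspension calculus the question is posed as an open problem in \cite[\S5.5]{Gac06}. We answer it affirmatively. Working with the rules of both versions together, we show the following:
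\begin{enumerate}
\item A lambda term is strongly $\beta$-normalizing if and only if it is strongly normalizing in the suspension calculus.
\item Every expression typeable with intersection types is strongly normalizing. It may contain suspensions, merged environments, and meta variables.
\end{enumerate}
We recall the calculus and its types in \S\ref{s:pre}. In \S\ref{s:int} we assign a weight to each expression, and in \S\ref{s:safe} we derive termination from finiteness of the weight. We obtain (2) in Thm.~\ref{t:typed} and (1) in Thm.~\ref{t:psn}. The Appendix shows by contrast that the substitution rules of $\lambda s_e$ fail to terminate even without $\beta$.

The difficulty lies in substitutions that are no longer needed. Consider the step
\[
\su{\su{\#1,1,1,(t,0)::\nil},1,0,(u,0)::\nil}\ \to\ \su{\su{t,0,1,\nil},1,0,(u,0)::\nil}.
\]
The term $u$ has no influence on the result. Yet the rules can carry it into $t$, and hence into the environments created by the redexes of $t$, while $u$ may itself contain copies of $t$. A translation that performs the substitutions does not see any of this.

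We take our main idea from Hasegawa's proof of strong normalization for the complete call-by-value $\lambda\mu$-calculus \cite{Has21}. There, whatever may be discarded is kept as garbage and handed on as an extra argument. The pieces of garbage are joined by an associative operator, so that nested bindings can be rebracketed, and intersection types show that the translation terminates. Merging environments is also a rebracketing of nested bindings, and we treat it in the same way.

\section{Preliminaries}\label{s:pre}

We present one calculus that contains both versions of the suspension calculus. We then introduce the type system and the lattice in which expressions will be interpreted.

\subsection{Suspension calculus}

{\it Expressions} are divided into terms $t$, items $a$, and environments $e$:
\begin{align*}
t &::= c \mid X \mid \#i \mid t\,t \mid \lambda t \mid \su{t,o,n,e}\\
a &::= (t,l) \mid @l \mid \mi{a,n,o,e}\\
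e &::= \nil \mid a::e \mid \me{e,n,o,e}
\end{align*}
Here $c$ is a constant, $X$ is a meta variable, $i\geq1$, and $l,n,o\geq0$. A term is {\it pure} if it is built from constants and de Bruijn indices $\#i$ by application and abstraction.

The {\it suspension} $\su{t,o,n,e}$ replaces the first $o$ variables of $t$ by the items of $e$, and puts the result under $n$ binders. The item $(t,l)$ says that $t$ lives under the outermost $l$ of these binders. The item $@l$ is an optimized form of $(\#1,l+1)$. The forms $\mi{x,n,o,e}$ and $\me{x,n,o,e}$ denote $x$ with $e$ waiting to be merged into it. We call the last argument $e$ of these two forms an {\it operand}.

We write $\monus$ for truncated subtraction, and $P\drop k$ for the list $P$ without its first $k$ members. For a list of numbers $P=(l_1,\dots,l_o)$, we put $\ind P=l_1$, or $0$ if $P$ is empty. For $m\leq n$, we define
\[
m\star_nP=\begin{cases}m&\text{if }n-m\geq o\\ l_{n-m+1}+(n\monus o)&\text{otherwise.}\end{cases}
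\]
For a list $P'$ of numbers at most $n$, the list $P'\star_nP$ consists of the numbers $m\star_nP$ for the successive members $m$ of $P'$, followed by $P\drop n$.

\begin{defi}
We define simultaneously the well-formed expressions, the {\it index} $\ind a$ of an item, and the {\it profile} $P(e)$ of an environment. We write $\len e$ and $\ind e$ for the length and the index of $P(e)$.
\begin{align*}
\ind(t,l)&=l & P(\nil)&=()\\
\ind @l&=l+1 & P(a::e)&=\ind a::P(e)\\
\ind\mi{a,n,o,e}&=(\ind a)\star_nP(e) & P(\me{e',n,o,e})&=P(e')\star_nP(e).
\end{align*}
An expression is {\it well-formed} if its immediate subexpressions are, and the following hold. For $\su{t,o,n,e}$, we require $\len e=o$ and $\ind e\leq n$. For $a::e$, we require $\ind e\leq\ind a$. For $\mi{x,n,o,e}$ and $\me{x,n,o,e}$, we require $\len e=o$ and $\ind x\leq n$.
\end{defi}

All expressions below are well-formed. The reduction rules may be applied in any context. The first group is the following:
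{\small
\[
\begin{array}{lrcl}
(\beta_s)&(\lambda t)\,u&\to&\su{t,1,0,(u,0)::\nil}\\
(r_1)&\su{c,o,n,e}&\to&c\\
(r_2)&\su{\#i,0,n,\nil}&\to&\#(i+n)\\
(r_3)&\su{\#1,o,n,(t,l)::e}&\to&\su{t,0,n-l,\nil}\\
(r_4)&\su{\#(i+1),o,n,a::e}&\to&\su{\#i,o-1,n,e}\\
(r_5)&\su{t\,u,o,n,e}&\to&\su{t,o,n,e}\,\su{u,o,n,e}\\
(r_6)&\su{\lambda t,o,n,e}&\to&\lambda\su{t,o+1,n+1,(\#1,n+1)::e}\\
(m_1)&\su{\su{t,o',n',e'},o,n,e}&\to&\su{t,o'+(o\monus n'),n+(n'\monus o),\me{e',n',o,e}}\\
(m_2)&\me{e,n,0,\nil}&\to&e\\
(m_3)&\me{\nil,0,o,e}&\to&e\\
(m_4)&\me{\nil,n+1,o,a::e}&\to&\me{\nil,n,o-1,e}\\
(m_5)&\me{(t,m)::e',n,o,a::e}&\to&\me{(t,m)::e',n-1,o-1,e}\quad(\text{if }m<n)\\
(m_6)&\me{(t,n)::e',n,o,e}&\to&(\su{t,o,l,e},\,l+(n\monus o))::\me{e',n,o,e}
\end{array}
\]}%
In $(m_6)$, the environment $e$ must have the form $(s,l)::e''$. The second group concerns the items $@l$ and $\mi{\cdots}$:
{\small
\[
\begin{array}{lrcl}
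(r_3')&\su{\#1,o,n,@l::e}&\to&\#(n-l)\\
(r_6')&\su{\lambda t,o,n,e}&\to&\lambda\su{t,o+1,n+1,@n::e}\\
(m_7)&\me{a::e',n,o,e}&\to&\mi{a,n,o,e}::\me{e',n,o,e}\\
(m_8)&\mi{a,n,0,\nil}&\to&a\\
(m_9)&\mi{a,n,o,b::e}&\to&\mi{a,n-1,o-1,e}\quad(\text{if }\ind a<n)\\
(m_{10})&\mi{(t,n),n,o,b::e}&\to&(\su{t,o,l,b::e},\,l+(n\monus o))\quad(l=\ind b)\\
(m_{11})&\mi{@m,n,o,@l::e}&\to&@(l+(n\monus o))\quad(\text{if }n=m+1)\\
(m_{12})&\mi{@m,n,o,(t,l)::e}&\to&(t,\,l+(n\monus o))\quad(\text{if }n=m+1)
\end{array}
\]}%
There is no rule for $\su{X,o,n,e}$; that is, meta variables are graftable. We call an expression {\it strongly normalizing} if it has no infinite reduction sequence using the rules of both groups.

\begin{rema}
The simplified calculus \cite{GN07} has only items of the form $(t,l)$ and uses the first group. Its well-formedness condition implies ours, as shown there. The original calculus \cite{NW98} uses all the rules except $(r_6)$, $(m_5)$, and $(m_6)$, with $(m_2)$ restricted to $e=\nil$. So a termination result for our calculus applies to both.
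\end{rema}

\begin{lem}\label{l:wf}
\begin{enumerate}
\item Let $P'$ and $P$ be non-increasing, with $\ind P'\leq n$ and $P$ of length $o$. Then $P'\star_nP$ is non-increasing, its index is at most $\ind P+(n\monus o)$, and it is longer than $P'$ by $o\monus n$. In particular, all profiles are non-increasing.
\item Reduction preserves well-formedness, indices of items, and profiles.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The number $m\star_nP$ is at most $n\monus o$ in the first case of its definition, and at least $n\monus o$ in the second. Hence it is monotone in $m$ and has the stated bound. If $P\drop n$ is nonempty, then $n<o$, and $m\star_nP=l_{n-m+1}\geq l_{n+1}$.

(2) If $o=0$, then $m\star_nP=m$. If $o\geq1$, then $n\star_nP=\ind P+(n\monus o)$, and $m\star_nP=m\star_{n-1}(P\drop1)$ for $m<n$. By these equalities, rules $(m_2)$--$(m_{12})$ preserve the index of an item and the profile of an environment. The right hand sides of all rules are well-formed by inspection, using (1) for $(m_1)$, $(m_6)$, and $(m_7)$. The conditions on the surrounding context refer only to indices and profiles.
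\end{proof}

We use the following known result for one direction of the main theorem.

\begin{thm}[\cite{NW98,GN07}]\label{t:sim}
If $t\to_\beta t'$ for pure terms, then $t$ reduces to $t'$ in one or more steps in each of the two suspension calculi.
\end{thm}

\subsection{Intersection type discipline}

Types are given by $A::=\alpha\mid\sigma\to A$, where $\alpha$ is atomic and $\sigma$ is a nonempty finite set of types, read as an intersection. A context $\Gamma$ is an infinite sequence $\Gamma_1,\Gamma_2,\dots$ of such sets. The judgments are $\Gamma\vdash t:A$ and $\Gamma\vdash_ne:\Delta$. We write $\Gamma\vdash t:\sigma$ if $\Gamma\vdash t:B$ for every $B\in\sigma$.
\begin{gather*}
\frac{}{\Gamma\vdash c:A}\qquad\frac{}{\Gamma\vdash X:A}\qquad
\frac{A\in\Gamma_i}{\Gamma\vdash\#i:A}\qquad
\frac{\sigma::\Gamma\vdash t:A}{\Gamma\vdash\lambda t:\sigma\to A}\\[.5em]
\frac{\Gamma\vdash t:\sigma\to A\qquad\Gamma\vdash u:\sigma}{\Gamma\vdash t\,u:A}\qquad
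\frac{\Gamma\vdash_ne:\Delta\qquad\Delta\vdash t:A}{\Gamma\vdash\su{t,o,n,e}:A}\\[.5em]
\frac{}{\Gamma\vdash_n\nil:\Gamma\drop n}\qquad
\frac{\Gamma\drop k\vdash t:\sigma\qquad\Gamma\drop k\vdash_le:\Delta}{\Gamma\vdash_{l+k}(t,l)::e\ :\ \sigma::\Delta}\\[.5em]
\frac{\Gamma\vdash_ne:\Delta'\qquad\Delta'\vdash_{n'}e':\Delta}{\Gamma\vdash_{n+(n'\monus o)}\me{e',n',o,e}:\Delta}
\end{gather*}
Thus we type the syntax of the simplified calculus. Restricting $\sigma$ to singletons gives simple types, which were considered for this calculus in \cite{Gac06}. Since $\sigma$ is never empty, every term or environment occurring in a typeable expression is typeable.

On pure terms this is the usual system of strict intersection types without the empty intersection. Hence the following classical result applies, with constants treated as free variables.

\begin{thm}[\cite{Pot80,vB92}]\label{t:pot}
Every strongly $\beta$-normalizing pure term is typeable.
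\end{thm}

\subsection{The target lattice}

Let $W$ be the chain $0<1<2<\dots<\infty$, with maximum written $\vee$ and $\infty+1=\infty$. We call a map between complete lattices {\it continuous} if it preserves infima of nonempty downward directed sets. This is Scott continuity for the reversed orders. Continuous maps are monotone, and they form a cartesian closed category. Every monotone map defined on $W$ or $W\times W$ is continuous, since a nonempty downward directed subset there has a least element.

By Scott's inverse limit construction \cite{Sco72,AJ94}, there is a complete lattice $D$ with an order isomorphism
\[
D\ \cong\ W\times[\Theta\to D],\qquad\text{where}\quad\Theta=[W\to D].
\]
The brackets denote continuous maps with the pointwise order. We call the elements of $\Theta$ {\it thunks}. For $d=\langle p,f\rangle$ in $D$, $\theta\in\Theta$, and $g\in W$, we put
\[
|d|=p,\qquad d\,\theta=f(\theta),\qquad g\cdot d=\langle g\vee p,f\rangle,\qquad d^+=\langle p+1,f\rangle,\qquad|\theta|=|\theta(0)|.
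\]
All these operations are continuous. We write $\zero$ for the least elements of both $D$ and $\Theta$. We have $|\zero|=0$ and $\zero\,\theta=\zero$.

\section{Strong Normalization}

The main results of this section are that typeable expressions are strongly normalizing (Thm.~\ref{t:typed}), and that strong normalization is preserved (Thm.~\ref{t:psn}). We do not assume termination or confluence of any part of the calculus.

\subsection{Garbage-passing interpretation}\label{s:int}

Ikeda and Nakazawa added a garbage argument to a CPS translation, in order to keep continuations that would otherwise be lost \cite{IN06}. Hasegawa joined the pieces of garbage by an associative dot operator, so that the translation respects the associativity of let-binding \cite{Has21}. Both translate reductions into reductions, which requires that every copy of a piece of garbage be provided in advance.

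In our setting, $(r_5)$, $(m_6)$, and $(m_7)$ copy environments, and the number of copies depends on later reductions. So we keep only a number for each piece of garbage, and use the maximum as the dot. It is then idempotent as well as associative. The use of numerical functionals to prove termination goes back to Gandy \cite{Gan80}.

\begin{defi}
A {\it stack} $\rho$ is an infinite sequence $\rho_1,\rho_2,\dots$ of thunks, almost all equal to $\zero$. We put $\rho[k]=|\rho_1|\vee\dots\vee|\rho_k|$, with $\rho[0]=0$, and write $\rho[\infty]$ for the maximum of all $|\rho_i|$. A {\it state} is a pair $S=(g;\rho)$ of a stack and an element $g\in W$, called its {\it garbage}. States are ordered componentwise, and $S_0$ denotes the least state. We define
\[
\|S\|=g\vee\rho[\infty],\qquad h\cdot S=(h\vee g;\rho),\qquad S\shift k=(g\vee\rho[k];\ \rho\drop k).
\]
\end{defi}

Thus $S\shift k$ turns the first $k$ thunks into garbage. We have $\|S\shift k\|=\|S\|$.

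\begin{defi}\label{d:table}
A {\it meaning} is a map $F$ from states to $D$ satisfying two conditions:
\begin{enumerate}
\item $|F(S)|\geq\|S\|$ for all $S$.
\item For each $p$, the map $F$ is continuous on the lattice $W\times\Theta^p$ of states whose stack is $\zero$ after position $p$.
\end{enumerate}
In particular, $F$ is monotone. A {\it table} is a list $E=((F_1,l_1),\dots,(F_o,l_o))$ of meanings paired with numbers $l_1\geq\dots\geq l_o$. We put $\ind E=l_1$, or $0$ if $o=0$. For $n\geq\ind E$, the table acts on states by
\begin{gather*}
E_n(g;\rho)=(g\vee\rho[n-\ind E];\ \theta_1::\dots::\theta_o::\rho\drop n),\\
\text{where}\quad\theta_j(h)=F_j(h;\ \rho\drop(n-l_j)).
\end{gather*}
\end{defi}

The thunk $\theta_j$ sees only the part of the stack in its own scope. Any other garbage reaches it through the argument $h$, when its variable is looked up. The empty table acts by $S\mapsto S\shift n$.

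\begin{lem}\label{l:act}
Let $E$ be a table of length $o$, and let $n\geq\ind E$.
\begin{enumerate}
\item $E_n(h\cdot S)=h\cdot E_nS$ and $E_{n+k}S=E_n(S\shift k)$.
\item If $o\geq1$ and $k\geq1$, the garbage of $(E_nS)\shift k$ is at least $\|S\|$.
\item $\|E_nS\|\geq\|S\|$.
\item If $o\geq1$, then $(E_nS)\shift1\geq(E\drop1)_nS$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is immediate from the definition. The garbage in (2) is at least $g\vee\rho[n-l_1]\vee|\theta_1|$. Since $F_1$ is a meaning, $|\theta_1|\geq(\rho\drop(n-l_1))[\infty]$, and (2) follows. For $o\geq1$, (3) is a consequence of (2), and for $o=0$ it is an equality. In (4), the two stacks are equal, while the garbage on the right is at most $\|S\|$. So (2) applies.
\end{proof}

By (3), $F\circ E_n$ is a meaning whenever $F$ is. We can therefore extend the operation $\star_n$ from profiles to tables.

\begin{defi}
Let $E$ be a table of length $o$. For a pair $(F,m)$ with $m\leq n$, we put $k=n-m$ and
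\[
(F,m)\star_nE=\begin{cases}(F,m)&\text{if }k\geq o\\ (F\circ(E\drop k)_l,\ l+(n\monus o))&\text{if }k<o,\text{ where }l=\ind(E\drop k).\end{cases}
\]
If $\ind E'\leq n$, the table $E'\star_nE$ consists of the pairs $(F,m)\star_nE$ for the successive pairs of $E'$, followed by $E\drop n$.
\end{defi}

The next lemma is the associativity property that we need for $(m_1)$.

\begin{lem}\label{l:merge}
Let $E$ have length $o$, and suppose $n\geq\ind E$ and $n'\geq\ind E'$. For $N=n+(n'\monus o)$, we have
\[
E'_{n'}(E_nS)\ \geq\ (E'\star_{n'}E)_NS.
\]
\end{lem}

\begin{proof}
If $o=0$, then $E'\star_{n'}E=E'$, and the two sides are equal by Lem.~\ref{l:act},~(1). So assume $o\geq1$. Let $S=(g;\rho)$ and $E_nS=(g';\tau)$.

First, we check that the two stacks are equal. A pair $(F,m)$ of $E'$ contributes the thunk $h\mapsto F(h;\tau\drop k)$ on the left, where $k=n'-m$. If $k<o$ and $l=\ind(E\drop k)$, then
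\[
(h;\tau\drop k)=(E\drop k)_l(h;\ \rho\drop(n-l)),\qquad n-l=N-(l+(n'\monus o)).
\]
If $k\geq o$, then $\tau\drop k=\rho\drop(n+k-o)=\rho\drop(N-m)$. In both cases we obtain the thunk contributed by $(F,m)\star_{n'}E$ on the right. The rest of the left stack is $\tau\drop n'$. If $n'\geq o$, this is $\rho\drop N$, and $E\drop n'$ is empty. If $n'<o$, it is the stack of $(E\drop n')_nS$, and $N=n$. In both cases it is the rest of the right stack.

Next, we compare the garbage. On the left it is the garbage of $(E_nS)\shift k$, where now $k=n'-\ind E'$. If $k\geq1$, this is at least $\|S\|$ by Lem.~\ref{l:act},~(2), which bounds the garbage on the right. If $k=0$, the index of $E'\star_{n'}E$ is $\ind E+(n'\monus o)$. Then both sides have the garbage $g\vee\rho[n-\ind E]$.
\end{proof}

For later use, we extend the syntax by an auxiliary term constructor $\Box t$. No reduction rule mentions it.

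\begin{defi}\label{d:int}
We associate a meaning $t^\circ$ with each term. For $S=(g;\rho)$,
\begin{align*}
c^\circ S=X^\circ S&=\|S\|\cdot\zero\\
(\#i)^\circ S&=\|S\|\cdot\rho_i(g\vee\rho[i-1])\\
(t\,u)^\circ S&=\big((|d|\vee|\theta|)\cdot(d\,\theta)\big)^+&&\text{where }d=t^\circ S,\ \theta(h)=u^\circ(h\cdot S)\\
(\lambda t)^\circ S&=\langle|f(\zero)|+1,\ f\rangle&&\text{where }f(\theta)=t^\circ(g;\ \theta^S::\rho)\\
\su{t,o,n,e}^\circ S&=t^\circ(e^\circ_nS)\\
(\Box t)^\circ S&=(t^\circ S)^+.
\end{align*}
In the clause for abstraction, $\theta^S(h)=(h\vee|\theta|\vee\|S\|)\cdot\theta(h)$. Simultaneously, we associate a pair with each item and a table with each environment:
\begin{align*}
(t,l)^\circ&=(t^\circ,l)&\nil^\circ&=()\\
(@l)^\circ&=((\#1)^\circ,l+1)&(a::e)^\circ&=a^\circ::e^\circ\\
\mi{a,n,o,e}^\circ&=a^\circ\star_ne^\circ&\me{e',n,o,e}^\circ&=e'^\circ\star_ne^\circ.
\end{align*}
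\end{defi}

This is a definition by structural recursion. The numbers in $e^\circ$ form the profile of $e$. Condition (1) of Def.~\ref{d:table} follows by induction, using Lem.~\ref{l:act},~(3) for suspensions. Condition (2) holds because each clause is built from continuous maps by composition and currying.

We order meanings pointwise. We compare two pairs, or two tables, only if they have the same numbers, and then we compare their meanings. Every clause of Def.~\ref{d:int} is monotone in the interpretations of the subexpressions.

\begin{prop}\label{p:mono}
If $x\to y$, then $x^\circ\geq y^\circ$. Moreover,
\[
((\lambda t)\,u)^\circ\ \geq\ (\Box\su{t,1,0,(u,0)::\nil})^\circ.
\]
\end{prop}

\begin{proof}
By monotonicity of the clauses, we may assume that $x$ is the redex. Let $S=(g;\rho)$.

For $(\beta_s)$, we prove the stronger inequality displayed above. Its left hand side at $S$ is at least $(t^\circ(g;\theta^S::\rho))^+$, where $\theta(h)=u^\circ(h\vee g;\rho)$. Its right hand side is $(t^\circ(g;\theta_1::\rho))^+$, where $\theta_1(h)=u^\circ(h;\rho)$. We have $\theta^S\geq\theta\geq\theta_1$.

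Rule $(r_1)$ follows from Lem.~\ref{l:act},~(3). For the rules on indices, Def.~\ref{d:int} gives
\begin{equation}\label{e:shift}
(\#i)^\circ(S\shift k)=(\#(i+k))^\circ S.
\end{equation}
Moreover, if the first pair of a table $E$ is $(F,l)$, then
\begin{equation}\label{e:look}
(\#1)^\circ(E_nS)\ \geq\ \theta_1(g\vee\rho[n-l])\ =\ F(S\shift(n-l)).
\end{equation}
Now \eqref{e:shift} settles $(r_2)$, \eqref{e:look} settles $(r_3)$, and the two together settle $(r_3')$. Rule $(r_4)$ follows from \eqref{e:shift} with $k=1$ and Lem.~\ref{l:act},~(4). The two sides of $(r_5)$ have equal meanings by Lem.~\ref{l:act},~(1).

Rules $(r_6)$ and $(r_6')$ have the same interpretation. Put $S'=e^\circ_nS=(g';\tau)$. The function component of the left hand side sends $\theta$ to $t^\circ(g';\theta^{S'}::\tau)$. On the right, the table $((\#1)^\circ,n+1)::e^\circ$ acts at $n+1$ on the state $(g;\theta^S::\rho)$. Since the numbers of $e^\circ$ are at most $n$, its thunks do not see $\theta^S$. So the resulting state is $(g;\delta::\tau)$, where
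\[
\delta(h)=(\#1)^\circ(h;\theta^S::\rho)=(h\vee|\theta^S|\vee\rho[\infty])\cdot\theta^S(h)=\theta^S(h).
\]
The last equality holds because $|\theta^S|=|\theta|\vee\|S\|$. We have $g'\geq g$, and $\theta^{S'}\geq\theta^S$ by Lem.~\ref{l:act},~(3). Hence the function component on the left is at least that on the right. Evaluating at $\zero$ gives the same for the first components.

Rule $(m_1)$ is Lem.~\ref{l:merge}. For $(m_2)$--$(m_{10})$, the two sides have equal interpretations. Indeed, $(m_3)$, $(m_4)$, and $(m_7)$ are instances of the definition of $E'\star_nE$. Rules $(m_2)$ and $(m_8)$ are the case $o=0$ of the definition of $(F,m)\star_nE$, and $(m_6)$ and $(m_{10})$ use the case $k=0<o$. For $(m_5)$ and $(m_9)$, we use
\[
(F,m)\star_nE=(F,m)\star_{n-1}(E\drop1),\qquad E\drop n=(E\drop1)\drop(n-1),
\]
valid for $m<n$ and $o\geq1$.

Finally, consider $(m_{11})$ and $(m_{12})$. Let $E$ be the table of the operand and $(F,l')$ its first pair. The left hand side is interpreted by $((\#1)^\circ\circ E_{l'},\ l'+(n\monus o))$, and the right hand side by $(F,\ l'+(n\monus o))$. Apply \eqref{e:look} with $n=l'$.
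\end{proof}

\begin{rema}
The case $(r_6)$ explains the role of scopes in Def.~\ref{d:table}. Suppose that each $\theta_j$ received all the garbage of the surrounding state. Then moving $e$ under an abstraction would make its thunks depend on the argument of that abstraction, and the inequality would fail. The $\lambda\sigma$-calculus does allow a substitution for the new variable to enter the terms of the older substitution, and Melli\`es's counterexample is built on this \cite{Mel95}. Rules $(m_6)$ and $(m_{10})$ forbid it, because they apply only after the operand has been pruned to the scope of the item.

The clause for abstraction uses $\theta^S$ in place of $\theta$. This pays in advance for all the items $(\#1,n+1)$ that $(r_6)$ may create. The translation of abstraction in \cite{Has21} likewise holds the garbage of the future contractum in advance.
\end{rema}

\begin{defi}
The {\it weight} of a term is $w(t)=|t^\circ S_0|$. The weight of an item or an environment is the maximum of $|F(S_0)|$ over the meanings $F$ in its interpretation, and $0$ if there are none. An occurrence of a subexpression is {\it active} if it neither is an operand nor lies within one.
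\end{defi}

\begin{lem}\label{l:weight}
\begin{enumerate}
\item If $x\to y$, then $w(y)\leq w(x)$.
\item If $y$ is active in $x$, then $w(y)\leq w(x)$.
\item $w(t)+1$ is at most each of $w(t\,u)$, $w(u\,t)$, $w(\lambda t)$, and $w(\Box t)$.
\item $w(\su{t,1,0,(u,0)::\nil})+1\leq w((\lambda t)\,u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) and (4) follow from Prop.~\ref{p:mono}. Since $S_0$ is the least state, $|F(S)|\geq|F(S_0)|$ for all $F$ and $S$. This gives (3). It also gives (2) when $y$ is the first argument of $\su{\cdots}$, $\mi{\cdots}$, or $\me{\cdots}$. For the environment of a suspension, we have $|t^\circ(e^\circ_nS_0)|\geq\|e^\circ_nS_0\|\geq w(e)$. The remaining cases of immediate subexpressions are clear, and (2) follows by induction on the depth of $y$.
\end{proof}

\subsection{Termination of safe expressions}\label{s:safe}

The weight need not decrease under reduction. Moreover, it ignores the part of an operand that is going to be pruned. We deal with the first point by a second measure, and with the second by the following notion.

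\begin{defi}
An expression is {\it safe} if every operand occurring in it is strongly normalizing.
\end{defi}

Pure terms are safe, since they contain no operands. Subexpressions of a safe expression are safe, and strongly normalizing expressions are safe.

\begin{defi}
A {\it marked expression} is an expression that may contain $\Box$, but not within an application, an abstraction, or another $\Box$. Its {\it cells} are the outermost subterms of the forms $t\,u$, $\lambda t$, and $\Box t$. The part outside the cells is its {\it shell}. It is {\it tidy} if it has no subterm of the form $\su{\Box t,o,n,e}$.

We call a marked expression safe, or strongly normalizing, if the expression obtained by erasing the marks is so. Its weight is computed with the marks. Its {\it size} $\mu$ depends only on the shell:
\begin{gather*}
\mu(\text{a cell})=\mu(c)=\mu(X)=\mu(\#i)=\mu(@l)=2,\qquad\mu(\nil)=1,\\
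\mu((t,l))=\mu(t)+1,\qquad\mu(a::e)=\mu(a)+\mu(e)+1,\\
\mu(\su{x,o,n,e})=\mu(\mi{x,n,o,e})=\mu(\me{x,n,o,e})=\mu(x)\,(\mu(e)+1).
\end{gather*}
\end{defi}

Each clause is strictly increasing in the sizes of the arguments, and its value exceeds each of them. Erasing marks does not increase the weight.

Let $x$ be tidy. We lift each reduction step of the underlying expression to $x$ as follows.
\begin{enumerate}
\item The step is {\it inner} if its redex lies in a cell, possibly filling the whole cell. If the redex is itself an unmarked cell $(\lambda t)\,u$, we mark the contractum. Otherwise we leave the marks as they are.
\item The step is {\it outer} if the root of its redex lies in the shell. Since $x$ is tidy, no mark obstructs the pattern of the rule. We apply the rule and keep the marks, except that for $(r_5)$, $(r_6)$, and $(r_6')$ we erase the marks in the contractum.
\end{enumerate}
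In either case the result is a marked expression.

\begin{lem}\label{l:size}
Neither kind of step increases the weight. An inner step leaves the shell unchanged, and an outer step strictly decreases the size.
\end{lem}

\begin{proof}
The claim on weights is Prop.~\ref{p:mono}, whose second part covers the new mark. An inner step turns a cell into a cell. For an outer step, it suffices to compare the redex with its contractum.

In $(r_1)$, $(r_2)$, $(r_3')$, $(r_5)$, $(r_6)$, $(r_6')$, and $(m_{11})$, the redex has size at least $4$ and the contractum has size $2$. In $(m_2)$, $(m_3)$, and $(m_8)$, the contractum is a proper subexpression. In $(r_4)$, $(m_4)$, $(m_5)$, and $(m_9)$, an item is removed from the last argument. For the other rules, writing $x$ for $\mu(x)$ and $e_1$ for $\mu(b::e)$, we have
\[
\begin{array}{lrcl}
(r_3)&2(t+e+3)&>&2t\\
(m_1)&t(e'+1)(e+1)&>&t(e'(e+1)+1)\\
(m_7)&(a+e'+1)(e+1)&>&a(e+1)+e'(e+1)+1\\
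(m_{10})&(t+1)(e_1+1)&>&t(e_1+1)+1\\
(m_{12})&2(t+e+3)&>&t+1.
\end{array}
\]
Rule $(m_6)$ is $(m_7)$ followed by $(m_{10})$.
\end{proof}

\begin{prop}\label{p:safe}
Every safe expression of finite weight is strongly normalizing.
\end{prop}

\begin{proof}
Suppose not. Consider the safe marked expressions of finite weight that are not strongly normalizing. Let $(p,q)$ be the lexicographically least value of $(w,\mu)$ among them, and call those with this value {\it critical}. Then we have the following:
\begin{itemize}
\item[$(*)$] A safe marked expression is strongly normalizing if its weight is less than $p$, or if its weight is at most $p$ and its size is less than $q$.
\end{itemize}
Let $x$ be critical. We establish three properties.

(i) {\it $x$ is tidy.} Otherwise, replace a subterm $\su{\Box t,o,n,e}$ by $\Box\su{t,o,n,e}$ and erase the marks in $e$. The underlying expression stays the same, the weight does not increase, and the size decreases. This contradicts $(*)$.

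(ii) {\it Every cell of $x$ is strongly normalizing.} If the cell lies in an operand, this follows from safety. Otherwise it is active, so its weight is at most $p$ by Lem.~\ref{l:weight},~(2). If it is $\Box t$ or $\lambda t$, then $w(t)<p$, and $t$ is strongly normalizing by $(*)$. If it is $t\,u$, then $t$ and $u$ are strongly normalizing for the same reason. An infinite reduction sequence from $t\,u$ must therefore reach a step
\[
(\lambda t')\,u'\ \to\ \su{t',1,0,(u',0)::\nil},
\]
where $t'$ and $u'$ are strongly normalizing. The contractum is safe, since all its operands lie in $t'$ or $u'$. Its weight is less than $p$ by Lem.~\ref{l:weight},~(1) and~(4). So it is strongly normalizing by $(*)$, and there is no such sequence.

(iii) {\it If $x\to y$ and $y$ is not strongly normalizing, then the step is inner and $y$ is critical.} We first show that $y$ is safe. The operands containing the redex are reduced, and those disjoint from it are unchanged. So only the operands within the contractum need attention. If the redex lies in an operand or in a cell, it is strongly normalizing by safety or by (ii), and we are done.

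There remains an outer step at an active redex. For every rule but $(m_1)$, each operand of the contractum is a copy of an operand of the redex, or the tail of one. Rule $(m_1)$ in addition turns the outer environment $e$ into an operand. This $e$ is safe and active in $x$, and it is a proper subexpression rooted in the shell. Hence $w(e)\leq p$ and $\mu(e)<q$, so that $e$ is strongly normalizing by $(*)$. Thus $y$ is safe. Now Lem.~\ref{l:size} and $(*)$ show that the step is inner and that $y$ is critical.

By (i) and (iii), an infinite reduction sequence from $x$ lifts to a sequence of inner steps. The shell stays fixed and has finitely many cells. Hence one of them is reduced infinitely often, contradicting (ii).
\end{proof}

\subsection{Characterization of strong normalizability}

It remains to show that types bound the weight. We use the computability method inside $D$.

\begin{defi}
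We define sets $R_A\subseteq D$ and $T_\sigma\subseteq\Theta$ by induction on types:
\begin{align*}
d\in R_\alpha&\iff|d|<\infty\\
d\in R_{\sigma\to A}&\iff|d|<\infty,\text{ and }d\,\theta\in R_A\text{ for all }\theta\in T_\sigma\\
\theta\in T_\sigma&\iff\theta(h)\in R_B\text{ for all }h<\infty\text{ and all }B\in\sigma.
\end{align*}
A state $(g;\rho)$ is {\it $\Gamma$-good} if $g<\infty$ and $\rho_i\in T_{\Gamma_i}$ for all $i$.
\end{defi}

By induction on types, these sets contain $\zero$ and are closed downward. So the $\Gamma$-good states include $S_0$ and are closed downward. An element of $R_A$ stays in $R_A$ if its first component is replaced by any finite number. Since $\sigma$ is nonempty, $|\theta|<\infty$ for $\theta\in T_\sigma$. Hence $\|S\|<\infty$ for a good state $S$.

\begin{lem}\label{l:good}
Let $S$ be $\Gamma$-good.
\begin{enumerate}
\item If $\Gamma\vdash t:A$, then $t^\circ S\in R_A$.
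\item If $\Gamma\vdash_ne:\Delta$, then $n\geq\ind e$ and $e^\circ_nS$ is $\Delta$-good.
\end{enumerate}
In particular, typeable terms and environments have finite weight.
\end{lem}

\begin{proof}
We use simultaneous induction on derivations. Let $S=(g;\rho)$. For constants and meta variables, we use $\zero\in R_A$. For $\#i$, the number $g\vee\rho[i-1]$ is finite, so $\rho_i$ sends it into $R_A$.

For $t\,u$, the state $h\cdot S$ is $\Gamma$-good whenever $h$ is finite. Hence the thunk $\theta$ of Def.~\ref{d:int} lies in $T_\sigma$. Then $d\,\theta\in R_A$, and $|d|$ and $|\theta|$ are finite. For $\lambda t$, if $\theta\in T_\sigma$, then $\theta^S\in T_\sigma$. So the state $(g;\theta^S::\rho)$ is $(\sigma::\Gamma)$-good, and $f(\theta)\in R_A$. Taking $\theta=\zero$ shows that the first component is finite. For a suspension, we compose the two induction hypotheses.

For $\nil$, the state $S\shift n$ is $(\Gamma\drop n)$-good. For $(t,l)::e$ with $n=l+k$, the resulting state is $(g\vee\rho[k];\theta_1::\tau)$. Here $\theta_1(h)=t^\circ(h;\rho\drop k)$, and $\tau$ is the stack of $e^\circ_l(0;\rho\drop k)$. The induction hypotheses apply to both. For $\me{e',n',o,e}$, the bound on the index follows from Lem.~\ref{l:wf},~(1). The state $e'^\circ_{n'}(e^\circ_nS)$ is $\Delta$-good by the induction hypotheses. The required state lies below it by Lem.~\ref{l:merge}.

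For the last assertion, take $S=S_0$ and recall that $w(e)\leq\|e^\circ_nS_0\|$.
\end{proof}

\begin{thm}\label{t:typed}
Every typeable term or environment is strongly normalizing.
\end{thm}

\begin{proof}
We use induction on the expression. Its operands are typeable proper subexpressions, so it is safe by the induction hypothesis. Its weight is finite by Lem.~\ref{l:good}. Apply Prop.~\ref{p:safe}.
\end{proof}

\begin{thm}\label{t:psn}
The following are equivalent for a pure term $t$:
\begin{enumerate}
\item $t$ is strongly $\beta$-normalizing.
\item $t$ is typeable.
\item $w(t)$ is finite.
\item $t$ is strongly normalizing with respect to the rules of both groups.
\item $t$ is strongly normalizing in the calculus of Nadathur and Wilson.
\item $t$ is strongly normalizing in the calculus of Gacek and Nadathur.
\end{enumerate}
\end{thm}

\begin{proof}
(1) implies (2) by Thm.~\ref{t:pot}, and (2) implies (3) by Lem.~\ref{l:good}. Since pure terms are safe, (3) implies (4) by Prop.~\ref{p:safe}. Both (5) and (6) are special cases of (4), and each implies (1) by Thm.~\ref{t:sim}.
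\end{proof}

\begin{rema}
The implication from (1) to (4) extends to lambda terms with graftable meta variables. Suppose that such a term is strongly $\beta$-normalizing when its meta variables are read as constants. Then it is typeable, because constants and meta variables have the same typing rule. So Thm.~\ref{t:typed} applies.
\end{rema}

\section{Conclusion}

We carried the garbage-passing method of \cite{Has21} over to explicit substitutions, making the dot operator idempotent and restricting garbage by scopes. For the suspension calculus with all its merging rules, we proved two results:
\begin{enumerate}
\item Strong normalization of lambda terms is preserved.
\item Typeable expressions, and in particular simply typed ones, are strongly normalizing.
\end{enumerate}
Some questions remain. We have not treated $\eta$-rules. Our characterization concerns pure terms, and for general expressions we have only sufficient conditions. We also give no bound on the lengths of reduction sequences.

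Preservation of strong normalization has long been known for calculi without composition, such as $\lambda\upsilon$ \cite{BBLR96}. Bloo and Geuvers studied how easily composition destroys it \cite{BG99}. Arguments by a minimal counterexample, as in Prop.~\ref{p:safe}, are familiar from that literature. Problem 88 of the RTA list asked for a calculus that preserves strong normalization, simulates $\beta$-reduction, and is confluent on open terms. Solutions were given by Goubault-Larrecq \cite{GL99}, by David and Guillaume \cite{DG01}, and by Kesner \cite{Kes09}, using calculi designed for the purpose. Together with the confluence theorem of \cite{GN07}, Thm.~\ref{t:psn} shows that the suspension calculus has all three properties as it stands.

\appendix

\section{Non-termination of the substitution rules of $\lambda s_e$}

Guillaume showed that the $\lambda s_e$-calculus does not preserve strong normalization \cite{Gui00}. We observe that the mechanism of his counterexample, garbage entering a copy of itself, needs no $\beta$-step. Termination of the substitution rules alone was left open by Kamareddine and R\'ios \cite{KR97}, and we have not found the following answer recorded. The calculus has binary operators $\sigma^i$ and unary operators $\varphi^i_k$, and its substitution rules include these four:
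\begin{align*}
(x\,\sigma^iy)\,\sigma^jz&\to(x\,\sigma^{j+1}z)\,\sigma^i(y\,\sigma^{j-i+1}z)&&\text{if }i\leq j\\
(\varphi^i_kx)\,\sigma^jy&\to\varphi^i_k(x\,\sigma^{j-i+1}y)&&\text{if }k+i\leq j\\
\varphi^i_k(x\,\sigma^jy)&\to(\varphi^i_{k+1}x)\,\sigma^j(\varphi^i_{k+1-j}y)&&\text{if }j\leq k+1\\
\varphi^i_k(\varphi^j_lx)&\to\varphi^j_l(\varphi^i_{k+1-j}x)&&\text{if }l+j\leq k.
\end{align*}

\begin{prop}
These four rules admit an infinite reduction sequence.
\end{prop}

\begin{proof}
Write $x*y$ for $x\,\sigma^1y$, and put $G(x,y)=(\varphi^2_0x)*y$. Write $x\rightsquigarrow y$ if $x$ reduces in one or more steps to a term containing $y$. We have
\begin{gather}
G(x*y,z)\to((\varphi^2_1x)*(\varphi^2_0y))*z\to((\varphi^2_1x)\,\sigma^2z)*G(y,z),\label{e:a1}\\
G(x,y)*z\to((\varphi^2_0x)\,\sigma^2z)*(y*z)\to G(x*z,\,y*z).\label{e:a2}
\end{gather}
Fix any term $p$, and put $a=G(p,p)*p$ and $u=(\varphi^2_1p)*(\varphi^2_0p)$. We apply the third rule twice, the fourth rule once, and then \eqref{e:a2}:
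\begin{align*}
\varphi^2_0a&\to^2((\varphi^2_2\varphi^2_0p)*(\varphi^2_1p))*(\varphi^2_0p)\\
&\to G(\varphi^2_1p,\varphi^2_1p)*(\varphi^2_0p)\to^2G(u,u).
\end{align*}
By \eqref{e:a2} and \eqref{e:a1}, it follows that for every $b$,
\[
G(a,b)\to^+G(u,u)*b\to^2G(u*b,\,u*b)\rightsquigarrow G(b,\,u*b).
\]
Let $b_0=a$ and $b_{k+1}=u*b_k$. Then $G(a,b_k)\rightsquigarrow G(b_k,b_{k+1})$. Applying \eqref{e:a1} a further $k$ times gives $G(a,b_k)\rightsquigarrow G(a,b_{k+1})$. Since this holds for all $k$, the term $G(a,a)$ has an infinite reduction sequence.
\end{proof}

\end{document}
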